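# A Short Proof That Score-Based Social Decision Schemes Are Weakly Strategyproof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomized voting rule is weakly strategyproof if no voter can misreport so as to obtain a lottery that stochastically dominates the truthful one. Brandt and Lederer (2025) proved that all score-based social decision schemes (SDSs) have this property, which yields weakly strategyproof SDSs that are *ex post* efficient or Condorcet-consistent. We give a short, self-contained proof of their theorem in full generality, including zero and infinite scores. The proof takes a manipulation that is as close to the truth as possible and shows that a single swap brings it closer. As a complement, we also shorten the proof of their (bi)dictatorship theorem for weak preferences.

## 1 Introduction

A voting rule can only respond to the voters' preferences if the voters have reason to reveal them. Deterministic rules essentially never guarantee this (Gibbard 1973; Satterthwaite 1975). Randomized rules, known as *social decision schemes (SDSs)*, do little better if truth-telling has to be optimal for every utility function that fits a voter's ranking: under *ex post* efficiency, only random dictatorships remain (Gibbard 1977).

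There is more room under *weak strategyproofness* (Postlewaite and Schmeidler 1986; Bogomolnaia and Moulin 2001), which only forbids lies that pay off for all such utility functions. The main positive result for this notion is Theorem 1 of Brandt and Lederer (2025). It states that an SDS is weakly strategyproof if it selects alternatives in proportion to scores that react suitably to swaps of adjacent alternatives. The theorem covers all powers of the plurality and Copeland scores. Because one score may be infinite, it also covers Condorcet-consistent rules.

The original proof follows the scores along a whole sequence of swaps from the true ranking to the reported one. It has four cases. Three of them run an induction over the alternatives along this sequence, and two need a specially constructed sequence. Much of this effort goes into zero and infinite scores.

**Our contribution.** We prove the theorem without these inductions and constructions. Among all manipulations, we pick one that reverses the fewest pairs, and we move its best or its worst misplaced alternative by one position. One chain of inequalities shows that the score of this alternative does not change, and the same chain excludes the exceptions that concern infinite scores. The outcome is therefore unchanged, contradicting our choice. If both the truthful and the manipulated profile have an infinite score, a single auxiliary profile gives the contradiction.

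As a second, independent result, we reprove Theorem 6 of Brandt and Lederer: for weak preferences, every weakly strategyproof and *ex post* efficient even-chance SDS is dictatorial or bidictatorial. Both proofs use only the definitions. We do not treat the other theorems of their paper. Table 1 compares the arguments.

**Related work.** The only earlier proofs of the two theorems that we know of are those of Brandt and Lederer (2025). For the first theorem, we keep their idea of comparing total scores to decide whether to look at the top or the bottom of the voter's ranking. Analyzing SDSs through adjacent swaps goes back to Gibbard (1977), and our Lemma 1 is a standard observation of this kind. Shortening a misreport one swap at a time is familiar from work on local incentive constraints (Carroll 2012; Sato 2013; Cho 2016; Mennle and Seuken 2021). That work concerns stronger incentive notions, and we use none of its results.

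For the second theorem, Lemma 2 is a quantitative version of the duality between decisive and nominating groups due to Brandt, Bullinger, and Lederer (2022). Its sequence of deviations resembles their proof and the shorter one by Brandt (2026). Lemma 3 corresponds to the contraction lemma of Brandt and Lederer and reuses several of their profiles. Our final step for overlapping sets of favorite alternatives also follows their argument.

## 2 Preliminaries

There is a set $N$ of $n$ voters and a set $A$ of $m\ge 2$ alternatives. Each voter $i$ has a complete and transitive *preference relation* $\succsim_i$ on $A$ with strict part $\succ_i$. The relation is *strict* if it has no ties. A *profile* $R$ lists one relation per voter. We write $\mathcal R^N$ for the set of all profiles and $\mathcal L^N$ for the set of strict ones. Voter $i$'s set of favorite alternatives in $R$ is $T_i(R)$, and $U(\succsim_i,x)=\{y\in A: y\succsim_i x\}$ is the *upper contour set* of $x$.

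An *SDS* $f$ assigns a lottery $f(R)$ over $A$ to each profile in its domain. The probabilities of an alternative $x$ and a set $X$ are written $f(R,x)$ and $f(R,X)$.

### 2.1 Strategyproofness

Voters compare lotteries by stochastic dominance. That is, $p\succsim_i q$ if $p(U(\succsim_i,x))\ge q(U(\succsim_i,x))$ for all $x\in A$, and $p\succ_i q$ if at least one of these inequalities is also strict. A profile $R'$ is a *manipulation* for voter $i$ at $R$ if it differs from $R$ only in voter $i$'s report and $f(R')\succ_i f(R)$. An SDS without manipulations is *weakly strategyproof*.

### 2.2 Further Axioms

The following notions are only needed for Theorem 2.

**Even chance.** An SDS is *even-chance* if each of its lotteries is uniform on some set of alternatives.

***Ex post* efficiency.** Alternative $x$ *Pareto-dominates* $y$ if all voters weakly prefer $x$ to $y$ and some voter does so strictly. An SDS is *ex post efficient* if Pareto-dominated alternatives always get probability $0$.

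**(Bi)dictatorship.** An SDS is *dictatorial* if some voter $i$ satisfies $f(R,T_i(R))=1$ for all $R$. It is *bidictatorial* if two distinct voters $i,j$ satisfy $f(R,T_i(R)\cup T_j(R))=1$ for all $R$.

## 3 Results

Section 3.1 contains the complete proof of the main theorem. Section 3.2 treats weak preferences, with the full proof given in the appendix.

### 3.1 Possibility Theorem for Strict Preferences

We begin with the definitions of Brandt and Lederer. If voter $i$ ranks $x$ directly below $y$ in $R\in\mathcal L^N$, then $R^{i:xy}$ is the profile in which he swaps these two alternatives, so that $x$ moves up. A *score function* is a map $s:\mathcal L^N\times A\to\mathbb R_{\ge0}\cup\{\infty\}$ that gives at most one alternative per profile an infinite score and satisfies three conditions for every such swap.

- *Localizedness:* $s(R,z)=s(R^{i:xy},z)$ for all $z\notin\{x,y\}$.
- *Monotonicity:* $s(R,x)\le s(R^{i:xy},x)$.
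- *Balancedness:* if $s(R,x)=s(R^{i:xy},x)$, then $s(R,y)=s(R^{i:xy},y)$. This is waived if $s(R,x)=\infty$, and also if both $s(R,y)=\infty$ and $s(R,x)>0$.

Let $s(R,X)=\sum_{x\in X}s(R,x)$. An SDS $f$ is *score-based* if there is a score function $s$ with $s(R,A)>0$ and $f(R,x)=s(R,x)/s(R,A)$ for all $R$ and $x$. Here $\infty/\infty=1$ and $t/\infty=0$ for finite $t$, so an alternative with infinite score wins with certainty.

We first note that an alternative cannot lose score when its upper contour set shrinks.

**Lemma 1.** *Let $s$ be a score function and let $R,R'\in\mathcal L^N$ differ only in voter $i$'s report. If $U(\succsim_i',x)\subseteq U(\succsim_i,x)$, then $s(R,x)\le s(R',x)$.*

*Proof.* Turn $\succsim_i$ into $\succsim_i'$ by repeatedly swapping an adjacent pair that $\succsim_i'$ orders the other way. By assumption, no swap moves $x$ down. By localizedness and monotonicity, no swap lowers its score. ∎

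**Theorem 1** (Brandt and Lederer 2025, Theorem 1). *All score-based SDSs on $\mathcal L^N$ are weakly strategyproof.*

*Proof.* Let $f$ be score-based with score function $s$, and suppose that voter $i$ has a manipulation at $R$. Choose such a manipulation $R'$ for which $\succsim_i'$ and $\succsim_i$ disagree on as few pairs as possible. Call an alternative *misplaced* if its positions in these two rankings differ. Let $S=s(R,A)$ and $S'=s(R',A)$.

**Case 1: $S=S'=\infty$.** There are alternatives $w,w'$ with $s(R,w)=s(R',w')=\infty$, and $w'\succ_i w$ because $R'$ is a manipulation. Let voter $i$ instead rank $w'$ first and $w$ second. By Lemma 1, $w'$ then scores at least as much as in $R'$, and $w$ at least as much as in $R$. This gives two infinite scores in one profile, a contradiction.

**Case 2: $S\le S'$ and $S<\infty$.** Let $x$ be the best misplaced alternative according to $\succsim_i$, and let $U=U(\succsim_i,x)$. Both rankings begin with $U\setminus\{x\}$ in the same order. Hence, in $\succsim_i'$, alternative $x$ lies directly below some $y$ with $x\succ_i y$. Let $R''$ arise from $R'$ by swapping $x$ and $y$ in voter $i$'s report.

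Lemma 1 gives $s(R',u)\le s(R'',u)\le s(R,u)<\infty$ for all $u\in U$. Since $R'$ is a manipulation,

$$
f(R,U)\le f(R',U)=\frac{s(R',U)}{S'}\le\frac{s(R',U)}{S}\le\frac{s(R'',U)}{S}\le\frac{s(R,U)}{S}=f(R,U).
$$

Equality thus holds throughout. This shows that $s(R',x)=s(R'',x)<\infty$, and that $s(R',x)=0$ if $S'=\infty$. So neither exception to balancedness applies to the swap from $R'$ to $R''$. By balancedness and localizedness, all scores in $R'$ and $R''$ agree. Hence $R''$ is a manipulation with one disagreement fewer, a contradiction.

**Case 3: $S>S'$.** Let $x$ be the worst misplaced alternative according to $\succsim_i$, and let $L=\{u\in A:x\succsim_i u\}$. Both rankings end with $L\setminus\{x\}$ in the same order. Hence, in $\succsim_i'$, alternative $x$ lies directly above some $y$ with $y\succ_i x$. Let $R''$ again arise from $R'$ by swapping $x$ and $y$.

Lemma 1 gives $s(R,u)\le s(R'',u)\le s(R',u)<\infty$ for all $u\in L$. Since $R'$ is a manipulation and $A\setminus L$ is an upper contour set,

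$$
f(R',L)\le f(R,L)=\frac{s(R,L)}{S}\le\frac{s(R,L)}{S'}\le\frac{s(R'',L)}{S'}\le\frac{s(R',L)}{S'}=f(R',L).
$$

Equality holds throughout, and $S>S'$ forces every term to be $0$. Thus $s(R'',x)=s(R',x)=0$, so neither exception to balancedness applies to the swap from $R''$ to $R'$. As before, all scores in $R'$ and $R''$ agree, which contradicts the choice of $R'$. ∎

**Remark 1.** Case 3 shows why the second exception to balancedness requires a positive score. The theorem fails without this requirement. Consider one voter and three alternatives, where $a$ always scores $1$, $c$ always scores $0$, and $b$ scores $\infty$ if it is ranked above $c$ and $1$ otherwise. Balancedness is only violated when $c$, whose score is $0$, overtakes $b$. A voter with ranking $a,b,c$ obtains $b$ by telling the truth, but the uniform lottery on $\{a,b\}$ by reporting $a,c,b$.

### 3.2 Impossibility Theorem for Weak Preferences

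We now allow ties in the voters' preferences.

**Theorem 2** (Brandt and Lederer 2025, Theorem 6). *Let $m\ge3$ and $n\ge3$. If an even-chance SDS on $\mathcal R^N$ is weakly strategyproof and ex post efficient, then it is dictatorial or bidictatorial.*

*Proof sketch.* Every group of voters has a weight in $\{0,\frac12,1\}$, which is a probability that it can secure for its favorite alternatives. The weights of complementary groups sum to $1$ (Lemma 2). Adding a voter of weight $0$ to a group of weight $0$ leaves the weight at $0$ (Lemma 3). The voters of positive weight therefore form a group of weight $1$. Each of them secures probability at least $\frac12$, so there are at most two, and they are the (bi)dictators. ∎

| | Brandt and Lederer (2025) | This paper |
|---|---|---|
| Theorem 1 | Four cases, three inductions along swap sequences, two special sequences | Three cases, each settled by one auxiliary profile and Lemma 1 |
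| Theorem 2 | An imported duality lemma, a contraction lemma with two long auxiliary claims, and a separate argument for the probability $\frac12$ | No imported result; one lemma gives both the duality and the probability $\frac12$, and one line of deviations gives the contraction |

*Table 1: Comparison of the proofs.*

## 4 Conclusion

Score-based SDSs are weakly strategyproof because a manipulation could always be moved one swap closer to the truth without changing any score. This argument handles zero and infinite scores along with all others.

Brandt and Lederer ask whether, for weak preferences, every weakly strategyproof and *ex post* efficient SDS gives positive probability only to the voters' favorite alternatives. The proof of Lemma 2 uses the even-chance assumption only to restrict the values of the weights. Weights in $[0,1]$ thus exist for all these SDSs, and deciding whether they are additive seems a natural step towards this question.

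## A Omitted Proofs

### A.1 Proof of Theorem 2

Let $f$ satisfy the assumptions of Theorem 2. We identify each outcome with its support, the set of *chosen* alternatives. Preference relations are written as lists of indifference classes from best to worst, and unlisted alternatives are tied last. When a group changes its reports, its members do so one at a time.

We repeatedly use the following consequence of weak strategyproofness.

> $(\ast)$ Suppose that a voter switches from $\succsim$ to $\succsim'$. If the alternatives chosen before or after the switch all lie in two indifference classes of $\succsim$, the probability of the better class does not increase. If they all lie in two indifference classes of $\succsim'$, the probability of the better class does not decrease.

Indeed, the switch would otherwise be a manipulation in the first situation, and switching back would be one in the second.

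**Lemma 2.** *There is a function $\mu:2^N\to\{0,\frac12,1\}$ with $\mu(G)+\mu(N\setminus G)=1$ for all $G\subseteq N$ and the following property. If all voters in a non-empty group $G$ report the same relation in $R$ and $X$ is its top class, then $f(R,X)\ge\mu(G)$.*

*Proof.* By *ex post* efficiency, we can set $\mu(N)=1$ and $\mu(\emptyset)=0$. Let $G$ be any other group and let $a\ne b$. Define $\mu_{ab}(G)$ as the probability of $a$ when $G$ reports $a,b$ and $N\setminus G$ reports $b,a$. Only $a$ and $b$ can be chosen in this profile. Hence $\mu_{ab}(G)\in\{0,\frac12,1\}$ and $\mu_{ab}(G)+\mu_{ba}(N\setminus G)=1$.

Suppose that $G$ reports in $R$ a common relation with top class $X\neq A$ and second class $Y$, and let $a\in X$ and $b\in Y$. We change the reports in three rounds.

1. The voters in $N\setminus G$ switch to the relation with the two classes $A\setminus X,\,X$.
2. The voters in $G$ switch to $a,b$. Throughout this round, $b$ Pareto-dominates all alternatives outside $X\cup Y$.
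3. The voters in $N\setminus G$ switch to $b,a$. Throughout this round, $a$ Pareto-dominates the rest of $X$, and $b$ Pareto-dominates the rest of $A\setminus X$.

By $(\ast)$, no switch increases the probability of $X$. We end at the profile that defines $\mu_{ab}(G)$, so

$$f(R,X)\ge\mu_{ab}(G).\tag{1}$$

It remains to show that $\mu_{ab}(G)$ does not depend on $a$ and $b$. Let $G$ report $a,b$ and let $N\setminus G$ report $c,d$, where $c\ne a$ and $d\ne c$. Applying (1) to both groups gives $\mu_{ab}(G)+\mu_{cd}(N\setminus G)\le1$, that is, $\mu_{ab}(G)\le\mu_{dc}(G)$. For $c=a$, take two distinct alternatives $e,e'\ne a$ and use this inequality twice: $\mu_{ab}(G)\le\mu_{ee'}(G)\le\mu_{da}(G)$. All these numbers are therefore equal, and $\mu(G)$ is their common value. ∎

**Lemma 3.** *If $\mu(J)=0$ and $\mu(\{i\})=0$, then $\mu(J\cup\{i\})=0$.*

*Proof.* We may assume that $J\neq\emptyset$ and $i\notin J$. Let $K=N\setminus(J\cup\{i\})$. Then $\mu(K\cup J)=\mu(K\cup\{i\})=1$, so in particular $K\ne\emptyset$. Suppose that $\mu(J\cup\{i\})>0$. Lemma 2 yields two facts about a relation with a unique favorite alternative $x$.

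- (F1) If $K\cup J$ or $K\cup\{i\}$ reports this relation, the outcome is $\{x\}$.
- (F2) If $J\cup\{i\}$ reports this relation, $x$ is chosen.

All reports below rank three fixed alternatives $a,b,c$ above the rest, so no other alternative is ever chosen.

**Step 1:** *If $K$ reports $\{b,c\},a$, and either $i$ reports $b,a,c$ or $J$ reports $c,a,b$, then $a$ is not chosen.*

Otherwise, let $K$ copy the report in question. By $(\ast)$, $a$ is still chosen, which contradicts (F1).

**Step 2:** *If $i$ reports $b,a,c$, $J$ reports $c,a,b$, and $K$ reports $\{b,c\},a$, then $c$ has probability at least $\frac12$.*

Otherwise, the outcome is $\{b\}$ by Step 1. By Step 1 and $(\ast)$, it remains $\{b\}$ when $i$ switches to $a,b,c$. It also remains $\{b\}$ when $J$ switches to $a,b,c$, because $\{b\}$ is the worst possible outcome under $c,a,b$. This contradicts (F2).

**Step 3:** *If $i$ reports $b,a,c$, every voter in $J$ strictly prefers $c$ to $b$, and $K$ reports $c,\{a,b\}$, then $c$ has probability at least $\frac12$.*

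Start from the profile of Step 2, and let first $J$ and then $K$ switch to these reports. While $J$ switches, the outcome stays within $\{b,c\}$ by Step 1. Hence, by $(\ast)$, no switch lowers the probability of $c$.

From now on, $K$ reports $c,\{a,b\}$ unless stated otherwise. The outcomes that give $c$ probability at least $\frac12$ are $\{a,c\}$, $\{b,c\}$, and $\{c\}$. A voter who ranks $a,b,c$ without ties orders these three outcomes exactly as he orders $a$, $b$, and $c$.

**Step 4:** *If $i$ reports $b,a,c$ and $J$ reports $a,c,b$, the outcome is $\{a,c\}$. Moreover, $\mu(K)\ge\frac12$.*

If $i$ reports $b,a,c$ and $J$ copies $K$, the outcome is $\{c\}$ by (F1). Let $J$ switch to $a,c,b$. By Step 3, only the three outcomes above can occur. The outcome $\{b,c\}$ never does, since the first voter to cause it would gain by switching back. So we end at $\{c\}$ or $\{a,c\}$.

If $i$ now also reports $a,c,b$, then $a$ is chosen by (F2) and Pareto-dominates $b$, so the outcome is $\{a\}$ or $\{a,c\}$. Under $b,a,c$, voter $i$ prefers $\{a\}$ to $\{a,c\}$ to $\{c\}$. As he cannot manipulate, both profiles have outcome $\{a,c\}$. Applying Lemma 2 to the second profile gives $\mu(J\cup\{i\})\le\frac12$, and hence $\mu(K)\ge\frac12$.

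**Step 5:** *The contradiction.*

Since $\mu(K)\ge\frac12$, the outcome is one of $\{a,c\}$, $\{b,c\}$, and $\{c\}$, whatever $i$ and $J$ report. Start from the first profile in the statement of Step 4 and let $J$ switch to $a,b,c$. The outcome remains $\{a,c\}$, which is the best of the three under the new report.

Next, let $i$ switch from $b,a,c$ to $b,c,a$. The outcome is not $\{b,c\}$, as this switch would then be a manipulation. It is not $\{a,c\}$ either, since $i$ now prefers $\{c\}$ and can obtain it by copying $K$, by (F1). So it is $\{c\}$. This is the worst of the three outcomes under $a,b,c$, so it persists when $J$ switches to $b,c,a$. But then $b$ is not chosen, which contradicts (F2). ∎

*Proof of Theorem 2.* Let $D=\{i\in N:\mu(\{i\})\ge\frac12\}$. Repeated use of Lemma 3 gives $\mu(N\setminus D)=0$, so $\mu(D)=1$ and $D\neq\emptyset$. Three voters with different unique favorites cannot each secure probability $\frac12$, so $|D|\le2$. If $|D|=1$, then $f$ is dictatorial by Lemma 2.

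Now let $D=\{i,j\}$, fix a profile $R$, and let $X=T_i(R)\cup T_j(R)$. If $T_i(R)$ and $T_j(R)$ are disjoint, each has probability at least $\frac12$, so $f(R,X)=1$.

Otherwise, pick $x\in T_i(R)\cap T_j(R)$ and suppose that $f(R,X)<1$. Let all voters outside $D$ switch to $A\setminus X,\,X$. By $(\ast)$, some alternative outside $X$ is still chosen. Now let $i$ report $x$ as his unique favorite. The outcome lies in $T_j(R)$, since $j$ could otherwise manipulate by copying $i$, which yields $\{x\}$. Moreover, $x$ Pareto-dominates the rest of $T_j(R)$. The outcome is therefore $\{x\}$, so voter $i$ has manipulated. This contradiction shows that $f(R,X)=1$, and $f$ is bidictatorial. ∎
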